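\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cop}{\mathsf{C}}
\newcommand{\ind}{\mathbf{1}}

\title{\bf Identification and root-$n$ estimation in a single-index regression model under dependent censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the single-index model for the conditional density of a right-censored response when the response and the censoring time are dependent. Each time has an unknown index and an unknown link. They are joined by an unknown smooth copula which does not vary with the covariates. We prove that both indices are identified from any open set of covariate values, apart from one explicit exceptional structure governed by a quadratic form. In the exceptional case there are at most two solutions, and two do occur. No exclusion restriction, rank condition, large support or parametric family is needed. Outside the exception, we construct a $\sqrt n$-consistent and asymptotically normal estimator which smooths in dimension three, whatever the number of covariates. We also show that no model for the censoring distribution is needed when it varies in enough directions.
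\end{abstract}

\section{Introduction}

The single-index model assumes that the law of a duration $Y$ given covariates $X$ depends only on a linear combination $\theta'X$. It contains the model of Cox (1972), the accelerated failure time model and the proportional odds model, and it allows survival curves to cross. Bouaziz and Lopez (2010), extending Delecroix {\it et al.} (2003), estimated $\theta$ at the rate $n^{-1/2}$ when $Y$ is censored by an independent variable $C$. Later work replaced this by independence given $X$ and obtained efficient procedures, see Xia {\it et al.} (2010), Lopez {\it et al.} (2013) and Zhao {\it et al.} (2022). Independence is doubtful when subjects leave a study because of their health, or when censoring is a competing event. It is usually kept because, by the theorem of Tsiatis (1975), unrestricted marginal laws cannot be recovered without an assumption on the dependence. In this paper we ask whether it is needed for the index.

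The existing ways around this theorem restrict the copula, the links, or the covariates which enter each margin. Zheng and Klein (1995) take the copula as known. Czado and Van Keilegom (2023) and Deresa and Van Keilegom (2024) take the copula and the censoring law in parametric families. Heckman and Honor\'e (1989) and Abbring and van den Berg (2003) assume multiplicative covariate effects, which they recover from a limit at time zero. Lee (2006) and Lee and Lewbel (2013) leave the dependence free, in linear transformation models and in accelerated failure time models respectively, under rank conditions. For nonparametric margins, Lo and Wilke (2017) identify signs of effects, while Hiabu {\it et al.} (2025) and Tedesco (2026) identify an Archimedean copula from covariates known to be absent from one margin. The closest results are those of Lee (2006) and of Shih {\it et al.} (2026). The latter ask whether the robustness of the single-index model survives dependent censoring. With an unknown link and an unknown copula, they identify the ratio of the coefficients of two covariates which are both known not to affect the censoring.

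We answer this question when every covariate may affect both times. We assume that $Y$ and $C$ each follow a smooth single-index model and that their copula does not depend on $X$. Theorem \ref{ident} shows that the indices are then identified unless the model has, on some open set, an explicit form which we call conic. This is a statement about every model of the class, with no genericity condition. The exception cannot occur if one of the true margins is a Cox, accelerated failure time or proportional odds model. Theorem \ref{normal} gives a $\sqrt n$-consistent, asymptotically normal estimator for models which are nowhere conic, with a truncation of the time axis chosen from the data. Theorem \ref{rich} removes the model for $C$ when its law varies in enough directions. The proofs combine two arguments. The positivity of the copula density produces the variation that a rank condition would otherwise have to assume. Where this variation is present, two different representations of the data must solve an overdetermined functional equation, and we find all its solutions.

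Section \ref{secmodel} presents the model and the estimator, and section \ref{secres} the results. Section \ref{secex} gives examples which show their limits. The Main Lemma is proved in section \ref{secmain}. The technical parts of the asymptotic study are in section \ref{secapp}.

\section{Censored regression model and estimation procedure}\label{secmodel}

\subsection{Notations and general setting}

Let $Y$ and $C$ be positive random variables and let $X\in\R^d$, $d\ge2$. We observe $n$ independent copies of $(Z,\delta,X)$, where $Z=Y\wedge C$ and $\delta=\ind_{Y\le C}$. Fix a nonempty open convex subset $\X$ of the support of $X$ and a horizon $\tau\in(0,\infty]$. Both may be arbitrarily small. Put $\Omega=(0,\tau)\times\X$. Let $F(t|x)$ and $G(t|x)$ be the conditional distribution functions of $Y$ and $C$. For functions on $\Omega$, $\nabla$ is the gradient in $x$.

\begin{assum}\label{acop}
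There is a copula $\Cop$ such that, for all $x\in\X$,
\[\PP(Y\le s,\,C\le t\mid X=x)=\Cop\big(F(s|x),G(t|x)\big).\]
On $(0,1)^2$, $\Cop$ is of class $C^2$ and its partial derivatives satisfy $\Cop_1<1$, $\Cop_2<1$. The functions $F,G$ are of class $C^4$ on $\Omega$, with $\partial_tF>0$ and $\partial_tG>0$.
\end{assum}

\begin{assum}\label{aY}
For some $\theta\ne0$, $F(t|x)$ is a function of $(t,\theta'x)$ on $\Omega$.
\end{assum}

\begin{assum}\label{aC}
For some $\gamma\ne0$, $G(t|x)$ is a function of $(t,\gamma'x)$ on $\Omega$.
\end{assum}

The inequalities on $\Cop$ hold whenever its density is positive. The dependence may have either sign, and tail dependence is allowed.

The law of the observations determines $S(t|x)=\PP(Z>t\mid X=x)$ and the subdensities $f_1,f_2$ of $Z$ on $\{\delta=1\}$ and $\{\delta=0\}$. With $\Cop$ and its derivatives evaluated at $(F,G)$,
\[S=1-F-G+\Cop,\qquad f_1=(1-\Cop_1)\partial_tF>0,\qquad f_2=(1-\Cop_2)\partial_tG>0.\]
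Two models are \emph{equivalent} if they give the same $f_1,f_2$, hence the same $S$, on $\Omega$. We also put
\[\rho=\frac{f_1}{f_2},\qquad j=\Cop_{12}\,\partial_tF\,\partial_tG\ge0,\qquad
v_Y=-\frac{\nabla F}{\partial_tF},\qquad v_C=-\frac{\nabla G}{\partial_tG}.\]
Thus $\rho$ is the observable odds of being uncensored given $(Z,X)=(t,x)$, and $j$ is the conditional density of $(Y,C)$ at $(t,t)$. The vector $v_Y(t,x)$ is the gradient in $x$ of the conditional quantile of $Y$ whose value at $x$ is $t$. We call it the \emph{quantile effect}. For instance, $v_Y=t\theta$ if $\log Y=\theta'X+\varepsilon$ with $\varepsilon$ independent of $X$. Under Assumptions \ref{aY} and \ref{aC} respectively,
\[v_Y=\alpha(t,u)\,\theta,\qquad v_C=\beta(t,w)\,\gamma,\qquad\text{where } u=\theta'x,\ w=\gamma'x,\]
with $\alpha,\beta$ of class $C^3$.

We say that $Y$ \emph{depends on} $X$ if $v_Y\not\equiv0$ on $\Omega$, and similarly for $C$. A model satisfying Assumptions \ref{acop} to \ref{aC} has \emph{two indices} if both times depend on $X$ and $\theta,\gamma$ are not parallel. In that case $S,f_1,f_2$ are functions of $(t,u,w)$, and derivatives in $u$ and $w$ refer to these coordinates.

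\subsection{Restrictions on the law of the observations}

\begin{lemma}\label{identities}
Under Assumption \ref{acop}, with $\kappa=j/f_1+j/f_2\ge0$,
\begin{gather}
\nabla S=f_1v_Y+f_2v_C,\qquad \partial_tS=-f_1-f_2,\label{transport}\\
\nabla f_1-\frac{j}{f_2}\nabla S=-(\partial_t+\kappa)(f_1v_Y).\label{flux}
\end{gather}
\end{lemma}

\begin{proof}
Equation (\ref{transport}) is the chain rule. Since $f_1v_Y=-(1-\Cop_1)\nabla F$,
\[\nabla f_1+\partial_t(f_1v_Y)=\Cop_{12}\,(\partial_tG\,\nabla F-\partial_tF\,\nabla G)=j(v_C-v_Y).\]
Eliminating $v_C$ by (\ref{transport}) gives (\ref{flux}).
\end{proof}

Identity (\ref{transport}) is known. Its version for transformation models underlies Lee (2006), and it is an instance of the formula for quantile derivatives of Hoderlein and Mammen (2007). The next lemma is what allows us to use it without a rank condition. Put
\[m=f_1\alpha,\qquad D=(\partial_t+\kappa)m,\qquad U_Y=\{(t,x)\in\Omega: m\,\partial_tm>0\},\]
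and define $U_C$ in the same way from $f_2\beta$. For an open interval $T\subset(0,\tau)$, let $E_T$ be the linear span of the values of $\nabla S,\nabla f_1,\nabla f_2$ on $T\times\X$.

\begin{lemma}\label{positivity}
Let Assumptions \ref{acop} and \ref{aY} hold, and let $Y$ depend on $X$.
\begin{enumerate}
\item The open set $U_Y$ is not empty, and $D\ne0$ on $U_Y$.
\item If $T\times\X$ meets $U_Y$, then $\theta\in E_T$.
\item If the model has two indices, then $\alpha\rho_u\neq0$ on $U_Y$, and on $\Omega$
\begin{equation}\label{planar}
S_u=f_1\alpha,\qquad S_w=f_2\beta,\qquad \partial_wf_1=j\beta,\qquad \partial_uf_2=j\alpha.
\end{equation}
\end{enumerate}
The same statements hold with the roles of $Y$ and $C$ exchanged.
\end{lemma}

\begin{proof}
Suppose that $U_Y$ is empty. Then $|m|$ is nonincreasing in $t$. Choose $t_1$, $c>0$ and a nontrivial segment in $\X$, parallel to $\theta$, on which $|m(t_1,\cdot)|\ge c$. For every $t\le t_1$ we have $|m(t,\cdot)|\ge c$ on this segment, with a constant sign by continuity. Now $\nabla F=-m\theta/(1-\Cop_1)$ and $0<1-\Cop_1\le1$. So the difference between the values of $F(t|\cdot)$ at the two ends stays bounded away from zero as $t\downarrow0$. This is impossible, since both values tend to $0$. On $U_Y$ we have $mD=m\partial_tm+\kappa m^2>0$. This proves 1.

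The right side of (\ref{flux}) is $-D\theta$, which gives 2. The equalities (\ref{planar}) are components of (\ref{transport}), of (\ref{flux}) and of its analogue for $C$. The remaining component of (\ref{flux}) gives $-D=\partial_uf_1-\rho j\alpha=\partial_uf_1-\rho\,\partial_uf_2=f_2\rho_u$.
\end{proof}

Equations (\ref{planar}) suggest the following condition, which involves only observable functions.

\begin{definition}
A linearly independent pair $(\tilde\theta,\tilde\gamma)$ is \emph{admissible on} $T$ if, on $T\times\X$, with $\tilde u=\tilde\theta'x$ and $\tilde w=\tilde\gamma'x$,
\begin{itemize}
\item[(A1)] $S,f_1,f_2$ are functions of $(t,\tilde u,\tilde w)$;
\item[(A2)] $S_{\tilde u}=f_1\tilde\alpha(t,\tilde u)$ and $S_{\tilde w}=f_2\tilde\beta(t,\tilde w)$ for some $\tilde\alpha,\tilde\beta$ of class $C^3$;
\item[(A3)] $S_{\tilde w}\,\partial_{\tilde w}f_1\ge0$ and $S_{\tilde u}\,\partial_{\tilde u}f_2\ge0$.
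\end{itemize}
\end{definition}

By (\ref{planar}), the indices of any two-index model producing $(f_1,f_2)$ are admissible on $(0,\tau)$.

\subsection{Estimation procedure}\label{secest}

We estimate the two indices by minimizing a measure of the failure of (A1)--(A3). To fix the scales, one prescribed coordinate of each index is set equal to one. Let $\vartheta\in\R^{2d-2}$ collect the other coordinates of a candidate $(\tilde\theta,\tilde\gamma)$. It ranges over a compact set $\Theta$ of linearly independent pairs, whose interior contains the true value $\vartheta_0$. Put $W_\vartheta=(\tilde\theta'X,\tilde\gamma'X)$.

Take for $\X$ a ball, and let the trimming function $J$ be of class $C^\infty$, positive on $\X$ and zero elsewhere. Write $(Q_0,Q_1,Q_2,Q_3)=(S,f_1,f_2,1)$. For $\omega\in\R^d$ with $\|\omega\|\le1$, let $p_k^\omega(t,z;\vartheta)$ be the density at $z\in\R^2$ of the measure
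\[\EE\big[J(X)\,e^{\omega'X}\,Q_k(t|X)\,\ind_{W_\vartheta\in dz}\big].\]
Write $p_k=p_k^0$ and $\Gamma_{ki}=p_3\,\partial_{z_i}p_k-p_k\,\partial_{z_i}p_3$. Define
\begin{align*}
R_k&=p_k^\omega p_3-p_kp_3^\omega\qquad(k=0,1,2),\\
R_3&=p_3p_1\,\partial_{z_2}\Gamma_{01}-\Gamma_{01}\,\partial_{z_2}(p_3p_1),\qquad
R_4=p_3p_2\,\partial_{z_1}\Gamma_{02}-\Gamma_{02}\,\partial_{z_1}(p_3p_2).
\end{align*}
A \emph{window} is an open interval $T$ with compact closure in $(0,\tau)$. With $y_-=\max(-y,0)$, our criterion is
\begin{equation}\label{criterion}
M_T(\vartheta)=\int_T\int_{\R^2}\int_{\|\omega\|\le1}
\Big\{\sum_{k=0}^4R_k^2+(\Gamma_{02}\Gamma_{12})_-^3+(\Gamma_{01}\Gamma_{21})_-^3\Big\}\,d\omega\,dz\,dt.
\end{equation}

Let $K$ be a compactly supported $C^\infty$ kernel with integral one, whose moments of orders $1,\dots,s-1$ vanish. Put $K_h=h^{-1}K(\cdot/h)$ and $h=n^{-1/(2s-1)}$. Except in section \ref{secrich}, we take $s=9$. We estimate $p_k^\omega$ by
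\[\hat p_k^\omega(t,z;\vartheta)=\frac1n\sum_{i=1}^nJ(X_i)\,e^{\omega'X_i}\,\hat Q_{ki}(t)\prod_{l=1}^2K_h\big(z_l-(W_{\vartheta,i})_l\big),\]
where
\[\hat Q_{0i}=\int_t^\infty K_h(y-Z_i)\,dy,\quad \hat Q_{1i}=\delta_iK_h(t-Z_i),\quad
\hat Q_{2i}=(1-\delta_i)K_h(t-Z_i),\quad \hat Q_{3i}=1.\]
Substituting these estimators in (\ref{criterion}) gives $\hat M_T$. Let $\hat\vartheta_T$ be a minimizer of $\hat M_T$ over $\Theta$.

\subsection{Adaptive choice of the window}\label{secwindow}

A short window may miss the times at which the covariates act. Let $T_1\subset T_2\subset\cdots$ be windows with union $(0,\tau)$. Let $\hat k$ be the smallest $k\le n$ such that
\begin{equation}\label{test}
\hat M_{T_k}(\vartheta)-\hat M_{T_k}(\hat\vartheta_{T_k})\ge\frac{\|\vartheta-\hat\vartheta_{T_k}\|^2}{\log n}\qquad\text{for all }\vartheta\in\Theta,
\end{equation}
with $\hat k=1$ if there is none. Our final estimator is $\hat\vartheta=\hat\vartheta_{T_{\hat k}}$.

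\section{Identification and asymptotic results}\label{secres}

\subsection{Identification}

\begin{definition}
A two-index model is \emph{conic} on a nonempty open set $O\subset\Omega$ if, on $O$,
\begin{equation}\label{conic}
\alpha=\frac{c(t)}{\bar u},\qquad\beta=\frac{c(t)}{\bar w},\qquad
\rho=\frac{\bar u\,q_u(\bar u,\bar w)}{\bar w\,q_w(\bar u,\bar w)},
\qquad\bar u=u-u_0,\quad\bar w=w-w_0,
\end{equation}
for some constants $u_0,w_0$, a nonvanishing function $c$, and a nondegenerate quadratic form $q$ with partial derivatives $q_u,q_w$. If $q=q_{11}\bar u^2+2q_{12}\bar u\bar w+q_{22}\bar w^2$, the \emph{conjugate pair} is
\[(q_{11}\theta+q_{12}\gamma,\ q_{12}\theta+q_{22}\gamma).\]
\end{definition}

Condition (\ref{conic}) constrains both margins and the copula at once. Suppose that the true law of $Y$ is a linear transformation model, $\Lambda(Y)=\theta'X+\varepsilon$ with $\Lambda$ increasing, as in the Cox, accelerated failure time and proportional odds models. Then $\alpha=1/\Lambda'(t)$ does not depend on $u$. So the model is nowhere conic, whatever the copula and the link of $C$.

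\begin{theorem}\label{ident}
Consider two equivalent models satisfying Assumptions \ref{acop} to \ref{aC}, the second being marked by tildes. Suppose that $Y$ depends on $X$ in the first.
\begin{enumerate}
\item If the first model has two indices, so has the second, and one of the following holds:
\begin{itemize}
\item[(a)] $\tilde\theta\parallel\theta$, $\tilde\gamma\parallel\gamma$, and $\tilde v_Y=v_Y$, $\tilde v_C=v_C$ on $\Omega$;
\item[(b)] the first model is conic on an open set, with $q_{12}\ne0$, and $(\tilde\theta,\tilde\gamma)$ is the conjugate pair up to scale.
\end{itemize}
Up to scale, at most two pairs of indices are compatible with the law of the observations.
\item If the first model does not have two indices, and $Y$ depends on $X$ in the second, then $\tilde\theta\parallel\theta$.
\end{enumerate}
\end{theorem}

Case (b) does occur, see section \ref{secex}. The theorem follows from the next result, which also gives the consistency of our estimator.

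\begin{main}
Consider a two-index model and an open interval $T$ such that $T\times\X$ meets $U_Y$ and $U_C$. Let $(\tilde\theta,\tilde\gamma)$ be admissible on $T$. Then either $\tilde\theta\parallel\theta$ and $\tilde\gamma\parallel\gamma$, or every nonempty open subset of $U_Y\cap(T\times\X)$ contains an open set on which the model is conic, with $q_{12}\ne0$ and with conjugate pair $(\tilde\theta,\tilde\gamma)$ up to scale.
\end{main}

\begin{proof}[Proof of Theorem \ref{ident}]
By Lemma \ref{positivity}, in either model the observable space $E_{(0,\tau)}$ is the span of the indices of those times which depend on $X$. This proves 2, and shows in 1 that the second model has two indices. Its pair is then admissible on $(0,\tau)$, and the Main Lemma applies. If the directions agree, (\ref{transport}) and the linear independence of $\theta,\gamma$ give (a). Otherwise we have (b).

Consider finally two admissible pairs, both different from the true one up to scale. The Main Lemma gives a conic set $O\subset U_Y$ for the first, and then a conic set $O'\subset O$ for the second. On $O'$, the functions $\alpha$ and $\beta$ determine $u_0$ and $w_0$, and then $\rho$ determines $q_u/q_w$. Since $q_u$ and $q_w$ are independent linear forms, this determines them up to a common factor. So the two pairs agree up to scale.
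\end{proof}

With a free copula, the conditional density itself is not identified (section \ref{secex}). It becomes so if the dependence is Archimedean, as in shared frailty models. This means that
\begin{equation}\label{archi}
\phi\big(\PP(Y>s,C>t\mid X=x)\big)=\phi\big(1-F(s|x)\big)+\phi\big(1-G(t|x)\big)
\end{equation}
for an unknown $\phi\in C^2(0,1)$ with $\phi'<0$ and $\phi(1-)=0$.

\begin{corollary}
Consider a nowhere conic two-index model for which $\{\nabla S\ne0\}$ is dense in $\Omega$. Every equivalent model satisfying Assumptions \ref{acop} to \ref{aC} has the same $j$. If both models satisfy (\ref{archi}), they have the same conditional densities of $Y$ and of $C$ on $\Omega$.
\end{corollary}

\begin{proof}
By Theorem \ref{ident} and (\ref{planar}), $j$ is determined wherever $\nabla S\ne0$, hence everywhere by continuity. Differentiating (\ref{archi}) gives
\[\partial_t\{\phi(1-F)\}=-\phi'(S)f_1,\qquad \phi''(S)/\phi'(S)=-j/(f_1f_2).\]
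The second equation determines $\phi$ up to a factor on the interval $S(\Omega)$. This interval has supremum $1$ and contains the values of $1-F$. The first equation then determines $F$, and $G$ is treated in the same way.
\end{proof}

The last step is the copula-graphic formula of Rivest and Wells (2001). Hiabu {\it et al.} (2025) and Tedesco (2026) recover the generator in a similar way from excluded covariates. Here Theorem \ref{ident} replaces the exclusion.

\subsection{Asymptotic normality}

\begin{assum}\label{asmooth}
The assumptions on the model hold on an open ball containing the closure of $\X$. On this ball, $X$ has a positive density of class $C^s$. The functions $F,G$ (for $0<t<\tau$ and $x$ in this ball) and $\Cop$ (on the open square) are of class $C^{s+1}$.
\end{assum}

Identification alone does not give a rate. We also need its infinitesimal version, which is proved in section \ref{secapp}.

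\begin{lemma}\label{curvature}
Under Assumptions \ref{acop} to \ref{asmooth}, let the model have two indices and be nowhere conic. Then $M_T(\vartheta_0)=0$ for every window $T$. If $T\times\X$ meets $U_Y$ and $U_C$, then
\begin{equation}\label{growth}
\inf_{\vartheta\in\Theta,\ \vartheta\ne\vartheta_0}M_T(\vartheta)/\|\vartheta-\vartheta_0\|^2>0.
\end{equation}
\end{lemma}

By Lemmas \ref{positivity} and \ref{curvature}, there is a smallest $k^*$ such that (\ref{growth}) holds for $T^*=T_{k^*}$.

\begin{theorem}\label{normal}
Under Assumptions \ref{acop} to \ref{asmooth} with $s=9$, let the model have two indices and be nowhere conic. Then $\PP(\hat k=k^*)\to1$ and
\[\hat\vartheta-\vartheta_0=-H^{-1}\,\frac1n\sum_{i=1}^n\big\{\psi(Z_i,\delta_i,X_i)-\EE\psi\big\}+o_P(n^{-1/2}).\]
Here $H$ is the Hessian of $M_{T^*}$ at $\vartheta_0$, which is positive definite, and $\psi$ is the bounded function (\ref{psi}) for the window $T^*$. Consequently
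\[\sqrt n\,(\hat\vartheta-\vartheta_0)\Longrightarrow\mathcal N\big(0,\,H^{-1}\mathrm{Var}(\psi)H^{-1}\big).\]
\end{theorem}

\begin{proof}
We use Proposition \ref{expansion} of section \ref{secapp} for the windows $T_1,\dots,T_{k^*}$.

\textbf{Step 1.} By (\ref{growth}) and the uniform convergence of $\hat M_{T^*}$, $\hat\vartheta_{T^*}$ is consistent. Also $H$ is positive definite by (\ref{growth}). A Taylor expansion of the first order condition gives the stated representation for $\hat\vartheta_{T^*}$. With probability tending to one, the Hessian of $\hat M_{T^*}$ is at least $H/2$ on a fixed ball around $\vartheta_0$. This gives (\ref{test}) for $k=k^*$ on that ball. Outside the ball, (\ref{test}) follows from (\ref{growth}) and uniform convergence.

\textbf{Step 2.} Let $T=T_k$ with $k<k^*$. Suppose that (\ref{test}) holds and that $\sup|\hat M_T-M_T|\le n^{-1/4}$. The second event has probability tending to one. Since $\hat M_T\ge0$, applying (\ref{test}) at $\vartheta$ and at $\vartheta_0$ gives
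\[\|\vartheta-\vartheta_0\|^2\le4\,\{M_T(\vartheta)+n^{-1/4}\}\log n\qquad\text{for all }\vartheta\in\Theta.\]
As (\ref{growth}) fails, either $M_T$ has a second zero, or $M_T(\vartheta_0+\varepsilon e)=O(\varepsilon^3)$ for some unit vector $e$. The last display is false for large $n$ in both cases; in the second, take $\varepsilon=(\log n)^{-2}$. Hence $\PP(\hat k=k^*)\to1$.
\end{proof}

The smoothness $s=9$ and the dimension of the smoothing do not depend on $d$. The plug-in estimator of the asymptotic variance is consistent, see the end of section \ref{secapp}.

\subsection{Censoring with an unrestricted conditional law}\label{secrich}

Assumption \ref{aC} can be dropped when the censoring law varies in more directions.

\begin{assum}\label{arich}
For every two-dimensional subspace $\Pi$ containing $\theta$, the set $\{\nabla G\notin\Pi\}$ is dense in $\Omega$.
\end{assum}

This requires $d\ge3$. If $G$ is analytic, it fails only when $G$ is a function of $(t,\theta'x,\gamma'x)$ for some $\gamma$. To estimate $\theta$, define $p_k$ and $\hat p_k$ as in section \ref{secest}, with $X$ in place of $W_\vartheta$, $z\in\R^d$ and $s=d+4$. Put $\Gamma_k=p_3\nabla p_k-p_k\nabla p_3$, and replace (\ref{criterion}) by
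\[M_T(\tilde\theta)=\int_T\int_{\R^d}\|\tilde\theta\wedge\Gamma_1\wedge\Gamma_0\|^2\,dz\,dt,\]
where $\wedge$ is the exterior product. This criterion is a quadratic form in $\tilde\theta$. Now $\vartheta$ stands for the free coordinates of $\tilde\theta$ alone, and the window is chosen as in section \ref{secwindow}.

\begin{theorem}\label{rich}
Let Assumptions \ref{acop}, \ref{aY} and \ref{arich} hold, and let $Y$ depend on $X$. Then
\begin{equation}\label{wedge}
\{v\in\R^d:\ v\wedge\nabla f_1\wedge\nabla S=0\text{ on }\Omega\}=\R\theta.
\end{equation}
Every equivalent model satisfying Assumptions \ref{acop} and \ref{aY} has $\tilde\theta\parallel\theta$. If Assumption \ref{asmooth} holds with $s=d+4$, then $\sqrt n(\hat\vartheta-\vartheta_0)$ has a centered normal limit.
\end{theorem}

\begin{proof}
By (\ref{flux}), $\nabla f_1\wedge\nabla S=-D\,\theta\wedge\nabla S$. So $\theta$ belongs to the left side of (\ref{wedge}), and so does $\tilde\theta$ by the same argument. Suppose that $v$ is not parallel to $\theta$ and that $v\wedge\nabla f_1\wedge\nabla S=0$ on a nonempty open subset of $U_Y$. There $D\ne0$, so $\nabla S$ lies in $\Pi=\mathrm{span}(\theta,v)$. By (\ref{transport}) so does $\nabla G$, against Assumption \ref{arich}. This proves the first two claims.

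Since $\Gamma_k=p_3^2\nabla Q_k$, it also shows that the quadratic form $M_T$ has kernel $\R\theta$ as soon as $T\times\X$ meets $U_Y$. This is (\ref{growth}). Proposition \ref{expansion} covers the present criterion, so the proof of Theorem \ref{normal} applies.
\end{proof}

\section{Examples}\label{secex}

We use bivariate exponential laws with extreme-value copulas. Let $\varphi$ be of class $C^\infty$ near $1$, with
\begin{equation}\label{shape}
\varphi''(y)>0,\qquad\varphi'(y)>0,\qquad\varphi(y)-y\varphi'(y)>0.
\end{equation}
Multiply $\varphi''$ by a smooth cutoff with values in $[0,1]$, equal to one near $1$ and supported in an interval where (\ref{shape}) holds. Integrating twice gives a convex function on $[0,\infty)$, still denoted by $\varphi$, which is unchanged near $1$. It is affine near $0$ and $\infty$, and it satisfies the last two inequalities everywhere. The function $\ell(y_1,y_2)=y_1\varphi(y_2/y_1)$ then has $\ell_1>0$, $\ell_2>0$ and $\ell_{12}\le0$. Hence $e^{-\ell}$ is a survival function with exponential margins and smooth positive density $e^{-\ell}(\ell_1\ell_2-\ell_{12})$.

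Let $(\varepsilon_1,\varepsilon_2)$ have this law and be independent of $X$. For smooth positive functions $\lambda_1,\lambda_2$, put $Y=\varepsilon_1/\lambda_1(X)$ and $C=\varepsilon_2/\lambda_2(X)$. Assumption \ref{acop} holds, and the law of the observations is determined by
\begin{equation}\label{obs}
S=\exp\{-t\lambda_1\varphi(y)\},\qquad\frac{f_2}{f_1+f_2}=\frac{y\varphi'(y)}{\varphi(y)},\qquad y=\lambda_2/\lambda_1.
\end{equation}
Below, $\X$ is a small disc centered at $(1,1)$.

\subsection{The conic exception occurs}

For $0<c<1$, consider the two models
\begin{align*}
&\lambda_1=x_1,&&\lambda_2=x_2,&&\varphi(y)^2=1+2cy+y^2,\\
&\tilde\lambda_1=x_1+cx_2,&&\tilde\lambda_2=cx_1+x_2,&&\tilde\varphi(y)^2=(1-2cy+y^2)/(1-c^2).
\end{align*}
Both satisfy (\ref{shape}) and have two indices. With $q=x_1^2+2cx_1x_2+x_2^2$, both give
\[S=e^{-t\sqrt q},\qquad\rho=\frac{x_1(x_1+cx_2)}{x_2(cx_1+x_2)}.\]
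They are equivalent, although $\theta=(1,0)'$ and $\tilde\theta=(1,c)'$. The model with $c=0$ is conic with $q_{12}=0$. It is identified by Theorem \ref{ident}, but it is a limit of unidentified models. This explains why Theorem \ref{normal} excludes the case $q_{12}=0$ as well.

\subsection{Some condition on the censoring law is needed}

Start from $\lambda_1=x_1$, $\lambda_2=x_2$ and $\varphi(y)=(1+y^3)^{1/3}$. Here $\rho=(x_1/x_2)^3$, and the model is nowhere conic. Put $\pi(y)=y\varphi'(y)/\varphi(y)$. For small $\epsilon$ and $y$ near $1$, define
\[\Psi_\epsilon(y)=\frac{\varphi(y)}{1+\epsilon y},\qquad
z_\epsilon(y)=\exp\int_1^y\frac{\Psi_\epsilon'}{\pi\Psi_\epsilon},\qquad
\varphi_\epsilon=\Psi_\epsilon\circ z_\epsilon^{-1}.\]
We have $z_0(y)=y$ and $\varphi_0=\varphi$. So $\varphi_\epsilon$ is well defined and satisfies (\ref{shape}) on a fixed neighborhood of $1$ for small $\epsilon$. By (\ref{obs}), the model built from $\varphi_\epsilon$, $\tilde\lambda_1=x_1+\epsilon x_2$ and $\tilde\lambda_2=\tilde\lambda_1z_\epsilon(x_2/x_1)$ is equivalent to the initial one. Its index is $(1,\epsilon)'$. Thus Assumptions \ref{acop} and \ref{aY} alone can leave a continuum of solutions.

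\subsection{The conditional density is not identified with a free copula}

In any of these models, choose a compact rectangle of values of $(\varepsilon_1,\varepsilon_2)$ on which $C<Y$ for all $x\in\X$. Add to the density a small nonzero product $b_1(\varepsilon_1)b_2(\varepsilon_2)$ of smooth functions, supported in this rectangle, with $\int b_1=0$ and $\int b_2=1$. The law of $Y$ changes and the law of the observations does not. So conclusion (a) of Theorem \ref{ident} cannot be strengthened to $\tilde F=F$.

\section{Proof of Main Lemma}\label{secmain}

By Lemma \ref{positivity}, $E_T=\mathrm{span}(\theta,\gamma)$. By (A1), $\tilde\theta$ and $\tilde\gamma$ span the same plane. All the functions involved depend on $x$ through its projection on this plane, so we may take $d=2$. From (\ref{transport}) and (A2), on $T\times\X$,
\begin{equation}\label{relation}
\rho\,(\alpha\theta-\tilde\alpha\tilde\theta)+\beta\gamma-\tilde\beta\tilde\gamma=0.
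\end{equation}
We shall also use the following consequence of (\ref{transport}). Put $g=1/\rho$ and $V=v_Y+gv_C$. In any linear coordinates $(x_1,x_2)$ we have $dS/f_1=V_1dx_1+V_2dx_2-(1+g)dt$. The exterior product of this form with its differential vanishes, that is,
\begin{equation}\label{frob}
V_2\,\partial_1g-V_1\,\partial_2g-(1+g)(\partial_1V_2-\partial_2V_1)=V_1\,\partial_tV_2-V_2\,\partial_tV_1.
\end{equation}

\textbf{Step 1. Coinciding directions.} Suppose that $\tilde\theta\parallel\gamma$. Then $\partial_u$ is a nonzero multiple of $\partial_{\tilde w}$, so (A3) gives $S_u\,\partial_uf_1\ge0$. By (\ref{planar}), $S_u\,\partial_uf_2\ge0$ and $m=S_u$. Hence
\[m\,\partial_tm=-S_u\,\partial_u(f_1+f_2)\le0\quad\text{on }T\times\X,\]
which is impossible because this set meets $U_Y$. The case $\tilde\gamma\parallel\theta$ is excluded in the same way.

Suppose next that $\tilde\theta\parallel\theta$ but that $\tilde\gamma$ is not parallel to $\gamma$. We may write $\tilde\theta=\theta$ and $\tilde\gamma=c_1\theta+c_2\gamma$ with $c_1c_2\ne0$. Then (\ref{relation}) gives $\beta=c_2\tilde\beta$ and $\rho(\alpha-\tilde\alpha)=c_1\tilde\beta$. By the first equality, $\nabla\beta$ is parallel to both $\gamma$ and $\tilde\gamma$, so it is zero. Differentiating the second in $w$ gives $\rho_w(\alpha-\tilde\alpha)=0$, hence $\beta\rho_w=0$ on $T\times\X$. This contradicts Lemma \ref{positivity} on $U_C$. The case where only $\tilde\gamma\parallel\gamma$ is symmetric.

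It remains to treat the case of four distinct directions.

\textbf{Step 2. Two differential equations.} Take the coordinates $x_1=u$, $x_2=\tilde u$. Rescaling an index does not affect the conic property, so we may assume that
\[w=x_1+ax_2,\qquad\tilde w=x_1+bx_2,\qquad ab(a-b)\ne0.\]
In this section a prime denotes the derivative of a function with respect to its own index. Put
\[\xi=\alpha(t,x_1),\qquad\eta=-\tilde\alpha(t,x_2),\qquad
\Delta=(\eta-a\xi)(\eta-b\xi),\qquad N=\eta'+ab\,\xi'.\]
Equation (\ref{relation}) reads $\rho\,(\xi,\eta)=\tilde\beta\,(1,b)-\beta\,(1,a)$, or equivalently
\begin{equation}\label{betas}
(b-a)\beta=\rho(\eta-b\xi),\qquad(b-a)\tilde\beta=\rho(\eta-a\xi).
\end{equation}
Let $O$ be a nonempty open subset of $U_Y\cap(T\times\X)$. On $O$ we have $\xi\ne0$ and $\nabla\rho\ne0$ by Lemma \ref{positivity}, and $\rho=(\tilde\beta-\beta)/\xi$ is of class $C^3$. The field $\tilde\beta\,(1,b)-\beta\,(1,a)$ has zero curl in $x$, so $\xi\,\partial_2\rho=\eta\,\partial_1\rho$. Therefore
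\begin{equation}\label{sigma}
\nabla\log\rho=\sigma\,(\xi,\eta)\qquad\text{for a function $\sigma$ which does not vanish on }O.
\end{equation}
The operator $\partial_2-a\partial_1$ annihilates $\beta$. Applying it to (\ref{betas}) gives
\begin{equation}\label{eqI}
\sigma\Delta+N=0.
\end{equation}
Next, (\ref{betas}) gives $(b-a)V=\big(\eta-a\xi,\ a(\eta-b\xi)\big)$. It follows that
\begin{align*}
(b-a)(V_2\,\partial_1g-V_1\,\partial_2g)&=g\sigma\{\Delta+(b-a)\xi\eta\},\\
(b-a)(\partial_1V_2-\partial_2V_1)&=-N,\\
(b-a)(V_1\,\partial_tV_2-V_2\,\partial_tV_1)&=a(\xi\eta_t-\eta\xi_t).
\end{align*}
Inserting these in (\ref{frob}) and using (\ref{eqI}), we obtain
\begin{equation}\label{eqII}
(b-a)\,g\sigma\,\xi\eta+N=a(\xi\eta_t-\eta\xi_t).
\end{equation}

\textbf{Step 3. Shrinking $O$.} The ratio $\eta/\xi$ is not constant on any open subset of $O$. Indeed, on such a subset $\eta'=0$ and the right side of (\ref{eqII}) vanishes. If the constant is not zero, then $\xi'=0$, so $N=0$, and (\ref{eqII}) gives $\sigma=0$. If it is zero, then (\ref{eqII}) gives $N=0$, and (\ref{eqI}) gives $\sigma ab\,\xi^2=0$. Both contradict (\ref{sigma}). We can thus shrink $O$ so that $\eta\Delta\ne0$ on it.

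If $\xi'=0$ on an open box, then (\ref{eqI}) and (\ref{eqII}) show that neither $\sigma$ nor $g\sigma$ depends on $x_1$ there. This contradicts $\partial_1g=-g\sigma\xi\ne0$. The same argument applies to $\eta'$. So we can shrink $O$ to have $\xi'\eta'\ne0$.

Steps 2 and 3 have used only two properties of $O$, namely $\alpha\ne0$ and $\nabla\rho\ne0$. Now $\beta\ne0$ on $O$ by (\ref{betas}). We can therefore repeat the argument with $Y$ and $C$ exchanged. In the end, $O$ is a product of three intervals in $(t,x_1,x_2)$ on which
\begin{equation}\label{nondeg}
\sigma,\ \xi,\ \eta,\ \Delta,\ N,\ \xi',\ \eta',\ \beta',\ \tilde\beta'\quad\text{do not vanish.}
\end{equation}

\textbf{Step 4. Solution at a fixed time.} Fix $t$, and take $s_1=\int\xi\,dx_1$ and $s_2=\int\eta\,dx_2$ as coordinates. By (\ref{sigma}), $g$ and $\sigma$ are functions of $s_1+s_2$. A dot denotes the derivative of a function of $s_1$, of $s_2$ or of $s_1+s_2$. Thus $\dot g=-g\sigma$ and $N=\eta\dot\eta+ab\,\xi\dot\xi$. Dividing (\ref{eqII}) by $\xi\eta$ gives
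\[(b-a)\,\dot g(s_1+s_2)=\frac{\dot\eta}{\xi}+ab\,\frac{\dot\xi}{\eta}+a\,\frac{\xi_t}{\xi}-a\,\frac{\eta_t}{\eta}.\]
Each of the last two terms depends on only one of $s_1,s_2$. Let $\chi$ be $(b-a)$ times the third derivative of $g$. Taking the mixed derivative, we get
\begin{equation}\label{LC}
\chi(s_1+s_2)=A_1(s_1)B_1(s_2)+A_2(s_1)B_2(s_2),
\end{equation}
where
\[A_1=\frac{d}{ds_1}\frac1\xi,\qquad A_2=ab\,\ddot\xi,\qquad B_1=\ddot\eta,\qquad B_2=\frac{d}{ds_2}\frac1\eta.\]
All these functions are continuous, and $A_1,B_2$ do not vanish by (\ref{nondeg}).

\emph{(i) The function $\chi$ is not identically zero.} Otherwise $B_1/B_2=-A_2/A_1$ is a constant $\lambda$. Then $\dot\eta=\mu+\lambda/\eta$ and $ab\,\dot\xi=\nu-\lambda/\xi$ for constants $\mu,\nu$. So $N=\mu\eta+\nu\xi$, and $(\mu,\nu)\ne(0,0)$. Take $(\xi,\eta)$ as coordinates. By (\ref{eqI}), $\sigma=-N/\Delta$ is a rational function, homogeneous of degree $-1$. The equality $\partial_{s_1}\sigma=\partial_{s_2}\sigma$ becomes
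\[(\nu-\lambda/\xi)\,\sigma_\xi=ab\,(\mu+\lambda/\eta)\,\sigma_\eta.\]
Its homogeneous parts of degrees $-2$ and $-3$ hold separately. The first shows that $\sigma=c_0/(ab\mu\xi+\nu\eta)$ with $c_0\ne0$. The second then gives $\lambda(\mu/\xi+\nu/\eta)=0$, so $\lambda=0$. Comparing the two expressions of $\sigma$, we see that $N$ divides $\Delta$.

If $N=\mu(\eta-a\xi)$, then $\xi'=-\mu\xi/b$ and $\sigma=-\mu/(\eta-b\xi)$. By (\ref{betas}),
\[(b-a)\beta'=\rho\,\{\sigma\xi(\eta-b\xi)-b\xi'\}=0.\]
If $N=\mu(\eta-b\xi)$, we get $\tilde\beta'=0$ in the same way. Both contradict (\ref{nondeg}).

\emph{(ii) A classical property of Levi-Civita equations.} Suppose that $\chi(s_1+s_2)=\sum_ia_i(s_1)b_i(s_2)$, a finite sum of continuous functions with linearly independent $b_i$. Choose smooth compactly supported $\zeta_l$ such that $\int b_i\zeta_l=\ind_{i=l}$. Then $a_l(s_1)=\int\chi(s_1+s_2)\zeta_l(s_2)\,ds_2$, and so
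\[\dot a_l(s_1)=-\int\chi(s_1+s_2)\dot\zeta_l(s_2)\,ds_2=-\sum_ia_i(s_1)\int b_i\dot\zeta_l.\]
Thus the $a_i$ solve a linear differential system with constant coefficients. In particular they are exponential polynomials. The same holds with the two variables exchanged.

\emph{(iii) $B_1$ and $B_2$ are linearly independent.} Otherwise $B_1=\lambda B_2$, so that $\dot\eta=\mu+\lambda/\eta$, and $\chi=(\lambda A_1+A_2)B_2$. By (i) and (ii), $\dot B_2=\lambda_1B_2$ for some constant $\lambda_1$. Integrating, $B_2=\lambda_1/\eta+\mu_1$, that is, $\dot\eta=-\lambda_1\eta-\mu_1\eta^2$. Since $\eta$ ranges over an interval, the two expressions of $\dot\eta$ agree only if both are zero. This contradicts (\ref{nondeg}).

\emph{(iv) The functions $\xi$ and $\eta$ are exponentials.} By (ii) and (iii), $A_1$ and $A_2$ are exponential polynomials. Hence so are both $1/\xi$ and $\xi$. It follows that $\xi$ extends to an entire function of exponential type without zeros. By Hadamard's factorization, $\dot\xi=k\xi$ for a constant $k$, which is real and nonzero by (\ref{nondeg}). Then $A_1$ and $A_2$ are nonzero multiples of $e^{-ks_1}$ and $e^{ks_1}$, so they are linearly independent. The same argument now gives $\dot\eta=l\eta$ with $l\ne0$. Applying $\partial_{s_1}-\partial_{s_2}$ to (\ref{LC}) yields
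\[kl\,(k+l)\,(l\eta/\xi-ab\,k\xi/\eta)=0.\]
As $\eta/\xi$ is not constant, $l=-k$.

\textbf{Step 5. The conic structure.} We have shown that $\xi'=k\xi^2$ and $\eta'=-k\eta^2$. With $c=-1/k$, this means that
\[\xi=\frac{c(t)}{y_1},\qquad\eta=-\frac{c(t)}{y_2},\qquad y_i=x_i-x_i^0(t).\]
The functions $c=-\xi^2/\xi'$, $x_1^0=x_1-c/\xi$ and $x_2^0=x_2+c/\eta$ are differentiable in $t$. The derivative of
\[\Delta/(\xi\eta)=\eta/\xi-(a+b)+ab\,\xi/\eta\]
in $s_1$ or in $s_2$ is $k(ab\,\xi/\eta-\eta/\xi)=N/(\xi\eta)$. So its logarithmic derivative is $N/\Delta=-\sigma=\dot g/g$. Hence $g=e(t)\Delta/(\xi\eta)$ for some function $e$. Equation (\ref{eqII}), divided by $\xi\eta$, becomes
\[\{1-(b-a)e(t)\}\,\frac{N}{\xi\eta}=a\Big(\frac{\partial_tx_2^0}{y_2}-\frac{\partial_tx_1^0}{y_1}\Big).\]
In $(y_1,y_2)$, the left side is homogeneous of degree $0$ and the right side of degree $-1$. So both vanish. Therefore $x_1^0,x_2^0$ are constant and $e=1/(b-a)$. Together with (\ref{betas}), this gives
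\[\alpha=\frac{c(t)}{y_1},\qquad\beta=\frac{c(t)}{y_1+ay_2},\qquad
\rho=\frac{(a-b)\,y_1y_2}{(y_1+ay_2)(y_1+by_2)}.\]
Put $\bar u=y_1$, $\bar w=y_1+ay_2$ and $q=(b-a)(\bar u^2-2\bar u\bar w)+b\bar w^2$. This form has determinant $a(b-a)\ne0$, and $q_{12}=a-b\ne0$. Moreover $q_u=2a(a-b)y_2$ and $q_w=2a(y_1+by_2)$. Thus (\ref{conic}) holds on $O$, and the conjugate pair is $(\tilde\theta,\tilde\gamma)$ up to scale. \qed

\section{Conclusion}

Independent censoring is not needed to estimate the index of a single-index model at the parametric rate. It can be replaced by an index structure for the censoring time and a copula which does not vary with the covariates. Outside the conic case, these assumptions also determine the quantile effects. They determine the conditional density under the further conditions that the copula is Archimedean and that the covariates act on a dense set.

Our results require continuous covariates and smooth laws. We do not claim that the estimator is efficient. Its kernel and bandwidth were chosen to keep the proof short, and we have not studied it in finite samples. The efficiency bound, and the classification of the exceptions for three or more competing risks, remain open.

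\section{Appendix}\label{secapp}

\subsection{The population criterion}

The function $p_k^\omega$ is the integral, over the fiber $\{W_\vartheta=z\}$, of a $C^s$ function with compact support in $x$. Locally in $\vartheta$, the fibers can be parametrized smoothly. So $p_k^\omega$ is of class $C^s$ in $(t,z,\vartheta)$ and has bounded support in $z$. Let $\mathbf p$ be the vector of the derivatives in $z$, of order at most two, of the $p_k^\omega$ and $p_k$. Then $M_T=\int\Phi(\mathbf p)$, where $\Phi\ge0$ is of class $C^2$ with a locally Lipschitz Hessian, and $\Phi(0)=0$. In particular $M_T$ has a Lipschitz Hessian.

\begin{proof}[Proof of Lemma \ref{curvature}]
\textbf{Step 1. Zeros.} Let $\mathrm{Cov}_J$ refer to the law of $X$ reweighted by $J$. For $k\le2$,
\begin{equation}\label{cov}
R_k=p_3^2\;\mathrm{Cov}_J\big(Q_k(t|X),\,e^{\omega'X}\mid W_\vartheta=z\big).
\end{equation}
By uniqueness of Laplace transforms, this vanishes for all $\|\omega\|\le1$ if and only if $Q_k(t|\cdot)$ is constant on the part of the fiber lying in $\X$. So $R_0=R_1=R_2=0$ is equivalent to (A1). In that case $Q_k=p_k/p_3$, $\Gamma_{ki}=p_3^2\,\partial_{z_i}Q_k$, and
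\begin{equation}\label{R34}
R_3=(p_3p_1)^2\,\partial_{\tilde w}(S_{\tilde u}/f_1),\qquad R_4=(p_3p_2)^2\,\partial_{\tilde u}(S_{\tilde w}/f_2).
\end{equation}
As $\X$ is convex, $M_T(\vartheta)=0$ if and only if the pair $\vartheta$ is admissible on $T$. So $M_T(\vartheta_0)=0$. From now on $T\times\X$ meets $U_Y$ and $U_C$. By the Main Lemma, $\vartheta_0$ is the only zero. By compactness, it remains to show that the Hessian at $\vartheta_0$ is nonsingular.

\textbf{Step 2. Null directions of the Hessian.} The cubic terms do not contribute to this Hessian, which equals $2\sum_k\int\partial_\vartheta R_k\,(\partial_\vartheta R_k)'$. Suppose that all the $R_k$ have zero derivative at $\varepsilon=0$ along $(\theta+\varepsilon\theta^*,\gamma+\varepsilon\gamma^*)$. We must show that $\theta^*=\gamma^*=0$.

On the perturbed fiber, $(u,w)=z-\varepsilon(\theta^{*\prime}x,\gamma^{*\prime}x)$. So the derivative of (\ref{cov}) is
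\[-p_3^2\;\mathrm{Cov}_J\big((\partial_uQ_k\,\theta^*+\partial_wQ_k\,\gamma^*)'X,\ e^{\omega'X}\mid W_{\vartheta_0}=z\big).\]
It vanishes for all $\omega$, so the linear function inside is constant on the fiber. This means that $\partial_uQ_k\,\theta^*+\partial_wQ_k\,\gamma^*\in E_T=\mathrm{span}(\theta,\gamma)$. By Lemma \ref{positivity}, the vectors $(\partial_uQ_k,\partial_wQ_k)$ span $\R^2$ as $k$ and the point vary. Hence
\[\theta^*=c_1\gamma+d_1\theta,\qquad\gamma^*=c_2\theta+d_2\gamma.\]
The perturbed pair therefore satisfies (A1), and (\ref{R34}) applies. To first order in $\varepsilon$,
\[\partial_{\tilde u}=(1-\varepsilon d_1)\partial_u-\varepsilon c_2\partial_w,\qquad
\partial_{\tilde w}=(1-\varepsilon d_2)\partial_w-\varepsilon c_1\partial_u.\]
By (\ref{planar}), the vanishing of the derivatives of $R_3$ and $R_4$ reads
\begin{equation}\label{linear}
c_1\alpha_u+c_2\,\partial_w(\beta/\rho)=0,\qquad c_2\beta_w+c_1\,\partial_u(\rho\alpha)=0\qquad\text{on }T\times\X.
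\end{equation}
If $c_2=0\ne c_1$, this gives $\alpha\rho_u=0$, against Lemma \ref{positivity}. The case $c_1=0\ne c_2$ is symmetric. If $c_1=c_2=0$, the normalization of the indices gives $\theta^*=\gamma^*=0$, as required. We now exclude $c_1c_2\ne0$.

\textbf{Step 3. If $c_1c_2\neq0$, the model is conic somewhere.} The function $\beta$ cannot vanish on an open subset of $U_Y\cap(T\times\X)$, since (\ref{linear}) would again give $\alpha\rho_u=0$. So there is a box in $(t,u,w)$ on which $\alpha\beta\rho_u\ne0$. Put $L=\rho\alpha/\beta$. Then (\ref{linear}) becomes
\begin{equation}\label{affine}
\partial_uL=-\frac{c_2}{c_1}\frac{\beta_w}{\beta},\qquad\partial_w\frac1L=-\frac{c_1}{c_2}\frac{\alpha_u}{\alpha}.
\end{equation}
So $L$ is affine in $u$, and $1/L$ is affine in $w$. Fix $t$ and two values $u_1,u_2$. The functions $l_i=1/L(t,u_i,\cdot)$ are affine. So is $2l_1l_2/(l_1+l_2)$, which is $1/L$ at the midpoint. If $l_1,l_2$ were not proportional, they would form a basis of the affine functions, and we would have $2l_1l_2=(l_1+l_2)(e_1l_1+e_2l_2)$ for constants $e_1,e_2$. This is impossible, since $l_1^2,l_1l_2,l_2^2$ would be linearly independent. Hence
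\[L=L_1(t,u)/L_2(t,w),\]
where $L_1,L_2$ are nonvanishing, differentiable in $t$, and affine in their second argument. Let $b_1(t),b_2(t)$ be their slopes. By (\ref{affine}),
\begin{equation}\label{logder}
\frac{\alpha_u}{\alpha}=-\frac{c_2b_2}{c_1L_1},\qquad\frac{\beta_w}{\beta}=-\frac{c_1b_1}{c_2L_2}.
\end{equation}
With $k(t)=c_1b_1+c_2b_2$, it follows that $\rho_u/\rho=k/(c_1L_1)$ and $\rho_w/\rho=-k/(c_2L_2)$. In particular $k\ne0$.

In the coordinates $(u,w)$ we have $V=(\alpha,g\beta)$, and (\ref{frob}) reads
\[\frac{\rho_u}{\rho\alpha}+\frac{\rho_w}{\rho\beta}+\frac{\partial_tL}{L}=0.\]
Separating the variables gives, for some function $\lambda(t)$,
\begin{equation}\label{sep}
\frac{k}{c_1L_1\alpha}+\frac{\partial_tL_1}{L_1}=\frac{k}{c_2L_2\beta}+\frac{\partial_tL_2}{L_2}=\lambda(t).
\end{equation}
Thus $1/\alpha$ is affine in $u$ and $1/\beta$ is affine in $w$. Fix $t$. Since $k\ne0$, one slope is nonzero, say $b_2$; the other case is symmetric. By (\ref{logder}), the affine function $1/\alpha$ is then a multiple of $L_1$, and $c_1b_1=c_2b_2$. So $b_1\ne0$, and $1/\beta$ is a multiple of $L_2$.

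Now (\ref{sep}) shows that $\partial_tL_i$ is a multiple of $L_i$. So the zeros $u_0$ of $L_1$ and $w_0$ of $L_2$ do not depend on $t$. We obtain $L_1=k\bar u/(2c_1)$ and $L_2=k\bar w/(2c_2)$, and (\ref{sep}) shows that $\bar u\alpha=\bar w\beta$ is a function of $t$. Finally,
\[\rho=L\beta/\alpha=c_2\bar u^2/(c_1\bar w^2).\]
This is (\ref{conic}) with $q=c_2\bar u^2+c_1\bar w^2$, which contradicts our hypothesis.
\end{proof}

\subsection{The empirical criterion}

The parametric rate comes from undersmoothing and integration by parts, as for the average derivative estimator of H\"ardle and Stoker (1989).

\begin{proposition}\label{expansion}
In the setting of Theorem \ref{normal}, or of the last claim of Theorem \ref{rich}, let $T$ be a fixed window. Then
\[\sup_\Theta|\hat M_T-M_T|=o_P(n^{-1/4}),\qquad\sup_\Theta\|\partial^2_\vartheta\hat M_T-\partial_\vartheta^2M_T\|=o_P(1),\]
and there is a bounded function $\psi$ such that
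\[\partial_\vartheta\hat M_T(\vartheta_0)=\frac1n\sum_{i=1}^n\{\psi(Z_i,\delta_i,X_i)-\EE\psi\}+o_P(n^{-1/2}).\]
\end{proposition}

\begin{proof}
Consider first the criterion (\ref{criterion}). Let $e_r$ be the largest error on the derivatives of $\hat p_k^\omega$ of total order at most $r$ in $(z,\vartheta)$, uniformly in $k$, $t\in T$, $z$, $\omega$ and $\vartheta$. The expectation of $\hat p_k^\omega$ is the convolution of $p_k^\omega$ with the kernel in $(t,z)$. So the bias of a derivative of order $r$ is $O(h^{s-r})$. Each summand of such a derivative is $O(h^{-3-r})$ and has variance $O(h^{-3-2r})$. It is Lipschitz in all its arguments, with a constant polynomial in $n$, and it vanishes for $z$ outside a fixed compact set. Bernstein's inequality on a grid of polynomial size gives, for $r\le5$,
\[e_r=O_P\Big(h^{s-r}+\sqrt{\frac{\log n}{nh^{3+2r}}}\Big)=O_P\big(h^{7-r}\sqrt{\log n}\big),\]
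since $s=9$ and $n=h^{-17}$. The errors on $M_T$ and on its Hessian are $O_P(e_2)$ and $O_P(e_4)$. This proves the first two claims.

At $\vartheta_0$ we have $\Phi(\mathbf p)=0$, hence $\nabla\Phi(\mathbf p)=0$ because $\Phi\ge0$. Therefore
\[\partial_\vartheta\hat M_T(\vartheta_0)=\int(\partial_\vartheta\hat{\mathbf p})'\,\nabla\Phi(\hat{\mathbf p})
=\int(\partial_\vartheta\mathbf p)'\,\nabla^2\Phi(\mathbf p)\,(\hat{\mathbf p}-\mathbf p)+O_P(e_2e_3).\]
The remainder is $O_P(h^9\log n)=o_P(n^{-1/2})$. The cubic terms do not contribute to $\nabla^2\Phi(\mathbf p)$. So the coefficients of $\hat{\mathbf p}-\mathbf p$ are polynomials in derivatives of order at most three of the $p_k^\omega$ and $p_k$, and they have compact support in $z$. After at most two integrations by parts in $z$, the main term becomes
\[\sum_{k=0}^3\int_T\iint\Xi_k(t,z,\omega)\,(\hat p_k^\omega-p_k^\omega)(t,z;\vartheta_0)\,\nu(d\omega)\,dz\,dt.\]
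Here $\nu$ is Lebesgue measure on the unit ball plus a unit mass at $0$, which collects the terms in $\hat p_k-p_k$. The functions $\Xi_k$ are bounded, and continuous in $(t,z)$.

This expression has expectation $O(h^s)=o(n^{-1/2})$. Once centered, it is a centered average of variables $\psi_h(Z_i,\delta_i,X_i)$, where the $\psi_h$ are uniformly bounded. As $h\to0$, $\psi_h$ converges almost surely to
\begin{equation}\label{psi}
\begin{split}
\psi=J(X)\int e^{\omega'X}\Big[&\int_T\{\ind_{Z>t}\,\Xi_0+\Xi_3\}(t,W_{\vartheta_0},\omega)\,dt\\
&+\ind_{Z\in T}\,\{\delta\,\Xi_1+(1-\delta)\,\Xi_2\}(Z,W_{\vartheta_0},\omega)\Big]\,\nu(d\omega).
\end{split}
\end{equation}
So $\mathrm{Var}(\psi_h-\psi)\to0$, and Chebyshev's inequality gives the last claim.

For the criterion of section \ref{secrich}, the vector $\mathbf p$ contains derivatives of order at most one and does not depend on $\vartheta$. The integrand is a polynomial in $(\vartheta,\mathbf p)$, and it is the squared norm of a quantity which vanishes at $\vartheta_0$. With $s=d+4$ and $n=h^{-(2d+7)}$, the same bounds give
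\[e_1^2=O_P\Big(h^{2s-2}+\frac{\log n}{nh^{d+3}}\Big)=O_P(h^s\log n)=o_P(n^{-1/2}).\]
The errors on $M_T$ and on its Hessian are $O_P(e_1)$, and the remainder in the gradient is $O_P(e_1^2)$. The linear term is treated as above, with $X$ in place of $W_{\vartheta_0}$ and $\nu$ reduced to the mass at $0$.
\end{proof}

In Theorem \ref{normal}, the $\Xi_k$ involve derivatives of order at most five, and $e_5=o_P(1)$. Substituting $\hat p_k^\omega$ and $\hat\vartheta$ in (\ref{psi}) therefore estimates $\psi$ uniformly. Its empirical variance and the Hessian of $\hat M_{T_{\hat k}}$ at $\hat\vartheta$ then give a consistent estimator of the asymptotic variance.

\end{document}
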